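# Chaos and Fractals in the Motion of Light Around a Black Hole with Any Weak Multipolar Halo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that light rays are chaotic around a Schwarzschild black hole with any nonzero, sufficiently weak, static axisymmetric halo having finitely many multipoles. For all small impact parameters there is a transverse homoclinic orbit, and the boundary between the basins of capture and escape is fractal. The same holds for material particles of high energy. The result includes the dipole and the positive quadrupole, for which numerical work had indicated regular motion of light.

## I. Introduction

In an open Hamiltonian system, chaos appears as a fractal boundary between the initial conditions that lead to different exits. The dimension of this boundary does not depend on the choice of smooth coordinates, which makes it well suited to general relativity.

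Vieira and Letelier [2] found chaotic bound orbits around a black hole with a multipolar halo. De Moura and Letelier [1] then computed the escape basins. For light they found fractal boundaries with a negative quadrupole or an octopole, and smooth ones with a dipole or a positive quadrupole. They suggested that light is always regular when there are only two escapes. They also reported that material particles in the dipole field are regular at energies above the rest mass.

Shoom [3] later found a fractal boundary for light at quadrupole moments $Q\lesssim-0.017$. Grover *et al.* [4] showed that any negative quadrupole gives multiple shadows to a suitably distant observer, because light is reflected far from the hole. The evidence for chaos in these works is numerical, and we know of no proof of chaos for light in any metric of this family.

Here we give a proof for every halo of finite order and small strength. The photon orbit survives a weak halo, so the chaos has to be produced far away. We show that the halo sends some of the rays leaving the photon orbit back to it. Treating a small mass as a point scatterer goes back to Poincaré's second species orbits, as developed by Bolotin and MacKay [5]. Their theorem requires nondegenerate orbits of the limit problem that return exactly to the scatterer. We do not assume such orbits.

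Section II describes the metric, and section III states the theorem. Section IV constructs the homoclinic light ray. Section V adds angular momentum and rest mass and completes the proof, and section VI discusses the result.

## II. The Weyl Metric

The metric is
$$ds^2=e^{2\psi}dt^2-e^{-2\psi}\left[e^{2\gamma}(dr^2+dz^2)+r^2d\phi^2\right],$$
where $\psi$ is harmonic in flat three-space and $\gamma_r+i\gamma_z=r(\psi_r+i\psi_z)^2$. Put $z=uv$ and $r^2=(u^2-1)(1-v^2)$. A black hole of unit mass with a halo of order $n\ge1$ has
$$\psi=\frac12\ln\frac{u-1}{u+1}+\epsilon h,\qquad h=\sum_{j=1}^n c_jP_j(u)P_j(v).\tag{1}$$
The function $h$ is a polynomial in $r^2$ and $z$. With $z=R\cos\theta$ and $r=R\sin\theta$, we normalize its part of top degree to be $R^nP_n(\cos\theta)$. The moments of [1] are given by $\epsilon c_1=-D$, $\epsilon c_2=2Q/3$ and $\epsilon c_3=2O/5$.

For a particle of energy $E$, angular momentum $L_z$ and rest mass $m$, put $b=L_z/E$ and $\mu=m/E$. Light has $\mu=0$. The motion in the $rz$ plane is Hamiltonian on the three-dimensional shell
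$$p_r^2+p_z^2=e^{2\gamma}\left(e^{-4\psi}-\frac{b^2}{r^2}-\mu^2e^{-2\psi}\right).\tag{2}$$

The function $\gamma$ is constant on each half-axis, and we set it to zero on the upper one. Odd multipoles can leave a conical singularity on the other. This causes no difficulty, because orbits with $b\ne0$ avoid the axis. Orbits with $b=0$ are understood to be reflected at $r=0$.

For $b=\mu=0$ we extend everything evenly to $r<0$. The orbits, called *rays*, are then the geodesics of the optical metric $e^{2N}(dr^2+dz^2)$, where $N=\gamma-2\psi$. "Length" means optical length, and $s$ denotes Euclidean arclength. The Euclidean curvature of a ray is the normal component of $\nabla N$. With $\zeta=\psi_r+i\psi_z$, the field equations give
$$N_r+iN_z=\zeta(r\zeta-2),\qquad k:=-(N_{rr}+N_{zz})=|\zeta|^2-\frac{2\psi_r}{r}.\tag{3}$$
The Gaussian curvature is $K=e^{-2N}k$.

In section IV we multiply the coordinates by $\delta=|\epsilon|^{1/n}$, which leaves (3) unchanged. The hole then has mass $\delta$. As $\delta\to0$, the potential converges smoothly, away from the origin, to
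$$\psi_0=\operatorname{sign}(\epsilon)\,R^nP_n(\cos\theta).$$
Likewise $N\to N_0$, and we regard $N_0$ as the case $\delta=0$.

Constants $c,C>0$ below are independent of small $\delta\geq0$. For $2\delta\le R\le1$, the derivatives of $\psi$ and $N$ with respect to $(\ln R,\theta)$ are $O(\delta/R+R)$. For large $R$,
$$|\partial^j\psi|\le C_jR^{n-j},\qquad |\nabla\psi|\ge cR^{n-1}.\tag{4}$$
The lower bound holds because the zeros of $P_n$ are simple and differ from $\pm1$.

## III. Fractal Basin Boundaries

As in [1], escape is decided by a large cutoff. An orbit *escapes* if it reaches $R>R_{\max}$. It is *captured* if it first crosses $u=3/2$ inwards, after which it falls to the horizon (section V). The *basin boundary* consists of the points of the shell (2) that are limits both of escaping and of captured points. A smooth boundary would have dimension 2.

**Theorem.** *For every halo $h$ as in (1) there is $\epsilon_0>0$ such that, for each $0<|\epsilon|<\epsilon_0$, the following hold for some $b_0>0$ and $\sigma>0$.*

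*(a) If $|b|<b_0$ and $0\le\mu<b_0$, the motion (2) has a hyperbolic periodic orbit with a transverse homoclinic orbit. It therefore has a horseshoe and positive topological entropy.*

*(b) For every sufficiently large $R_{\max}$, and all sufficiently small $|b|$ and $\mu$, the basin boundary has Hausdorff dimension at least $2+\sigma$.*

We use three standard facts about smooth maps $f$ of a surface.

1. A hyperbolic fixed point with a transverse homoclinic orbit belongs to a horseshoe. The horseshoe persists under $C^1$-small perturbations, and the stable manifold of the point is dense in its stable set [6].
2. The local stable set of a horseshoe has Hausdorff dimension $1+d_u$, where $d_u\ge h_{\rm top}/\ln\sup\|Df\|>0$ [6,7].
3. Near a hyperbolic fixed point, an analytic area-preserving map is analytically conjugate to $(x,y)\mapsto(x/\nu(xy),\,y\,\nu(xy))$ [8].

The following lemma is known (Conley; see Churchill and Rod [9]). We include its short proof.

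**Lemma 1.** *Let an analytic area-preserving map have a hyperbolic fixed point with positive multipliers. If its stable and unstable manifolds cross with contact of finite odd order $j$, then they also cross transversally.*

*Proof.* Use fact 3, with $\nu(0)>1$. Iterating the crossing gives an unstable arc through $(x_0,0)$ and a stable arc through $(0,y_0)$. We orient the axes so that $x_0,y_0>0$. Since $j$ is odd, both arcs have analytic parametrizations with $xy=t^j$. Write $x=X(t)$ on the first and $y=Y(t)$ on the second.

The $l$-th image of the first arc meets the second where
$$t^j\nu(t^j)^l=X(t)Y(t).$$
For large $l$ there is a root with $t^j\asymp\nu(0)^{-l}$. At this root the logarithmic derivative of the left side is $(j/t)(1+o(1))$, while that of the right side is bounded. So the root is simple and the intersection is transverse. ∎

## IV. The Null Geodesics

In this section $b=\mu=0$.

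### A. Rays leaving the black hole

Let $\Sigma$ be the set of outward unit vectors on a small circle $R=R_0$, with coordinates $\theta$ and $\omega=d\theta/d\ln R$. We represent an inward vector by the point of $\Sigma$ given by its opposite. For small $R_0$, the rays of $N_0$ from the origin are the unique shortest paths to this circle. They cross $\Sigma$ in a graph $W_0:\ \omega=w_0(\theta)$.

**Lemma 2.** *Fix $R_0$ small. For small $\delta>0$ there is a hyperbolic closed ray near $u=2$, with orientations $\Gamma_\pm$. The outer branches of their unstable manifolds first cross $\Sigma$ in analytic graphs $W_\pm:\ \omega=w_\pm(\theta)$, which are exchanged by $r\to-r$. Moreover*
$$w_-<w_+,\qquad w_-(0)<0<w_+(0),\qquad |w_\pm'|\le\tfrac14,$$
*and $w_\pm\to w_0$ uniformly as $\delta\to0$.*

*Proof.* In the unscaled coordinates the halo is an $O(\epsilon)$ analytic perturbation on compact sets. The polar photon orbit of Schwarzschild is hyperbolic, so it persists, together with compact parts of its invariant manifolds. At a large unscaled radius $R_*$, the outer unstable branches are two graphs with $|\omega|<1/10$ and slope less than $1/4$ in absolute value. They lie on opposite sides of the axial ray $\theta=\omega=0$.

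With $\ell=\ln R$, the ray equation is
$$\theta_\ell=\omega,\qquad \omega_\ell=f:=(1+\omega^2)\left[N_\theta-\omega(1+N_\ell)\right].$$
Choose $R_*$ and $R_0$ so that the first two $(\ell,\theta)$-derivatives of $N$ and $\psi$ are at most $1/100$ for $R_*\delta\le R\le R_0$. Then $|\omega|\le1/10$ is preserved outwards, and in that range $f_\omega<-0.9$ and $|f_\theta|<0.02$.

The slope $q$ of a graph obeys $q_\ell=-q^2+qf_\omega+f_\theta$, so $|q|\le1/4$ is also preserved. The flow preserves the order of the two graphs and the axial ray.

Finally, $|\omega|_\ell\le-|\omega|/2+C(\delta/R+R)$, which gives $|\omega|\le C(\sqrt{\delta/R}+R)$. Any limit of the graphs as $\delta\to0$ therefore consists of rays of $N_0$ with $|\omega|\le CR$. These rays come from the origin, so the limit is $W_0$. ∎

Write $A_i=\omega-w_i(\theta)$ for $i=0,+,-$. By time reversal, an incoming ray with $A_+=0$ or $A_-=0$ tends to the closed ray. The rest of this section proves the following statement.

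**Proposition.** *For small $\delta>0$, there is an arc of $W_+$ or $W_-$ whose rays return to $\Sigma$ by an analytic map, and along which $A_+$ or $A_-$, evaluated at the return point, changes sign.*

### B. Shortest rays to infinity

Let $\rho_\delta(x)$ be the infimum of the lengths of curves from $x$ to $R=\infty$, and put $T=\rho_0(0)$. This is finite, because $\gamma_0$ is homogeneous of degree $2n$ and is negative on radial lines close to the axis.

The horizon is infinitely far away in the optical metric. By the Hopf–Rinow argument, the infimum is thus attained by a ray, which we call *minimal*. The minimal rays of $N_0$ from the origin form a nonempty compact set $\Theta\subset W_0$. We identify $W_0$ with the circle of angles $\theta$.

**Lemma 3.** *Let $I$ be a closed arc of angles that meets $\Theta$ and whose end points are not in $\Theta$. For small $\delta>0$, each of $W_+$ and $W_-$ contains a minimal ray with $\theta\in I$.*

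*Proof.* We first show that $|\nabla N|\ge c$ for large $R$. If $|r\zeta|\ge3$, this follows from (3) and (4). If $|r\zeta|\le3$, then $r=O(R^{1-n})$ and $r\psi_r=O(R^{-n})$, so again $|r\zeta-2|\ge1$. Steepest descent of $N$ now gives $\rho_\delta(x)\le Ce^{N(x)}$ at distant points where $N$ is sufficiently negative.

It follows that $\rho_\delta\to\rho_0$ uniformly near the circle $R=R_0$. For the upper bound, follow a minimal ray of $N_0$ until $N_0$ is very negative, and then descend. For the lower bound, use the distance to a large fixed circle. In both bounds, a passage through a small disc about the origin can be replaced by an arc of its boundary, at arbitrarily small cost.

On $I$, let $\beta_i$ be a primitive of the tangential momentum of $W_i$:
$$\beta_i'=R_0e^Nw_i/\sqrt{1+w_i^2}.$$
By the Gauss lemma we may take $\beta_0$ to be the distance from the origin, and we choose the other constants so that $\beta_\pm\to\beta_0$. We have $\beta_0+\rho_0\ge T$, with equality exactly on $\Theta$. Hence $\beta_\pm+\rho_\delta$ has an interior minimum on $I$, and the minimum points accumulate only on $\Theta$.

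By the first variation formula, a minimal ray from such a point has the same tangential momentum as the ray of $W_\pm$. It also points outwards for small $\delta$. Indeed, its limiting direction must continue a ray of $\Theta$, since a shortest path has no corner. So the two rays coincide. ∎

### C. Dipole, positive quadrupole and octopole potentials

Suppose that $n$ is odd, or that $n$ is even and $\epsilon>0$. After a reflection in $z$ if necessary, $\psi_0=z^n$ on the upper half-axis.

Put $\varphi(z)=\psi(0,z)$ and $a=d\varphi/dz\asymp z^{n-1}$. Describe a ray by $y=a(z)r$ and by the angle $\alpha$ defined by $(r_s,z_s)=(\sin\alpha,-\cos\alpha)$. A prime now denotes $d/d\tau$, where $d\tau=a\,ds$. For bounded $y$ and large $z$, (3) and (4) give
$$y'=\sin\alpha+O(z^{-n}),\qquad \alpha'=-y\cos\alpha-2\sin\alpha+O(z^{-n}).\tag{5}$$
The errors are odd in $(y,\alpha)$, and their derivatives obey the same bounds.

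We also need an exact property of the axis. There $N_z=-2a$ and $N_{rr}=a_z-a^2$, so the linearized ray equation is $r_{zz}=(a_z-a^2)r+2ar_z$. In terms of $X=re^{-\psi}$, it reads
$$X_{zz}=0.\tag{6}$$

The horizontal ray through the point $(y_0,z_0)$ has a *right leg*, starting with $\alpha=\pi/2$, and a *left leg*, starting with $\alpha=-\pi/2$.

**Lemma 4.** *There is $z_2$ such that, for $z_0\ge z_2$, $|y_0|\le2$ and small $\delta\geq0$, both legs descend to $\Sigma$. Their arrival points tend uniformly to $(0,0)$ as $z_0\to\infty$. For the right leg with $0\le y_0\le2$, and for the left leg with $y_0=2$, the arrival point has $A_+<0$ if $\delta>0$, and $A_0<0$ if $\delta=0$.*

*Proof.* Consider first (5) without the errors. The legs enter $|\alpha|<\pi/2$ at once, and there
$$\left(\tfrac12y^2-\ln\cos\alpha\right)'=-\frac{2\sin^2\alpha}{\cos\alpha}.$$
By LaSalle's principle they tend to the origin, where the linearization has the double eigenvalue $-1$. By compactness, they enter any given neighborhood of the origin within a bounded time.

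Fix $z_1$ large and take $z_0\ge2z_1$. Continuous dependence and a quadratic Lyapunov function then give $|y|+|\alpha|\le Ce^{-\tau/2}$ for the full system, as long as $z\ge z_1$. Since $\tau\ge\varphi(z_0)-\varphi(z)$, the legs reach $z=z_1$ arbitrarily close to the axial ray when $z_0$ is large. This proves the first two assertions.

Next put
$$V=e^\psi X_s=\sin\alpha+y\cos\alpha+O(z^{-n}).$$
Without the errors, on the curve $V=0$ we have $\tan\alpha=-y$ and $V'=y^3/(1+y^2)$. With the errors, the restriction of $V'$ to $V=0$ is still odd in $y$, and by (6) its linear term vanishes. Hence on that curve
$$V'=\frac{y^3}{1+y^2}+O(z^{-n}y^3),$$
which is positive for $y>0$. Since $V>0$ means that $X$ increases, the region $\{y>0,\ V>0\}$ is forward invariant while $z\ge z_1$.

The right legs with $y_0\ge0$ enter this region at once. For the left leg with $y_0=2$, the system without errors gives $(y+\alpha)'=-V$. If $V$ stayed nonpositive until $y=1$, we would have $\alpha\ge1-\pi/2>-\pi/4$ at that moment. Then $V=\sin\alpha+\cos\alpha>0$, a contradiction. So this leg enters the region too, and by continuity the same holds for the full system.

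These legs therefore reach $z=z_1$ with $X>0$ and $X_z<0$. Let $\lambda=X+|X_z|$ there, which is small for $z_0\ge z_2$. By (6), they reach $\Sigma$ with $\theta\ge c\lambda$ and $X_z\le O(\lambda^2)$. Since $|R_0a(R_0)|\le1/100$,
$$\omega=e^\varphi X_z+\left(R_0a(R_0)-1\right)\theta+O(\lambda^2)<-\theta/2.$$
Lemma 2 gives $w_+(\theta)\ge-\theta/4$ and $w_0(\theta)\ge-\theta/4$, which proves the last assertion. ∎

*Proof of the Proposition in this case.* Let $P^R$ and $P^L$ be the arrival points of the two legs. On the rectangle $|y_0|\le2$, $z_2\le z_0\le z_3$, put
$$f_1=A_-(P^R),\qquad f_2=A_+(P^L).$$
Fix $\delta>0$ small and then take $z_3$ large. Lemma 4 and its mirror image give the following signs on four consecutive arcs of the boundary.

| Arc | Sign | Reason |
|---|---|---|
| Top and left edges | $f_1>0$ | $w_-(0)<0$ on the top; mirror image of Lemma 4 on the left |
| Left half of the bottom | $f_2>0$ | $A_0(P^L)>0$ at $\delta=0$, and $w_+\to w_0$ |
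| Right half of the bottom | $f_1<0$ | $A_0(P^R)<0$ at $\delta=0$, and $w_-\to w_0$ |
| Right edge | $f_2<0$ | Lemma 4 |

Horizontal vectors are transverse to the flow, because $\alpha'\ne0$ on them. So $P^R$ and $P^L$ are local analytic diffeomorphisms, and $\{f_1=0\}$ is a regular analytic curve. It separates the first arc from the third, and hence contains a path from the second arc to the fourth. Along this path $f_2$ changes sign. The corresponding rays leave $\Sigma$ on $W_-$, climb the right leg and return down the left leg, as required. ∎

At $\delta=0$, the function $A_0(P^R)$ changes sign along the bottom edge. Thus some ray from the origin returns to $\Sigma$. That ray is not minimal, so $\Theta\ne W_0$.

### D. Negative quadrupole and its higher analogues

It remains to treat even $n$ with $\epsilon<0$. Now $\psi\to-\infty$ on both half-axes. The axial rays have infinite length, so again $\Theta\ne W_0$.

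Put $g=|\nabla N|$ and $G=\{R\ge R_0,\ N<-\Lambda\}$. For any $\kappa>0$, if $\Lambda$ is large enough, then on $G$
$$g\ge1,\qquad |\nabla^2N|\le\kappa g^2,\qquad |\nabla k|\le\kappa gk,\qquad c/R\le k/g\le\kappa g.\tag{7}$$

To see this, let $M=|r||\nabla\psi|$. If $M$ is bounded and $R$ is large, then $r=O(R^{1-n})$. Integrating $\gamma_r$ from the axis gives $\gamma=O(1)$, while $-2\psi$ is large and positive. Such points are not in $G$, so $M\to\infty$ uniformly on $G$ as $\Lambda\to\infty$. Now (3) and (4) give
$$g\asymp MR^{n-1},\quad k\asymp R^{2n-2},\quad |\nabla^2N|\le CR^{2n-2},\quad |\nabla k|\le CR^{2n-3},\quad M\le CR^n,$$
and (7) follows. We fix $\kappa$ small.

Let $\chi\in[0,\pi]$ be the angle between a ray and $\nabla N$, and now put $d\tau=g\,ds$. By (7),
$$|\chi_\tau+\sin\chi|\le\kappa.$$
A ray entering $G$ therefore behaves in one of two ways.

- It descends forever, with $\sin\chi\le2\kappa$, and reaches infinity in finite length. We call it *singular*.
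- It has exactly one *turning point*, where $\chi=\pi/2$, and then climbs out of $G$. We call it *regular*.

A ray that starts with $\chi\le\pi/2$ has $\cos\chi\ge1/2$ for $\tau\ge1$.

The next lemma says that rays close to a singular ray are sent back along it.

**Lemma 5.** *Let $c$ be a singular ray for the parameter $\delta$. Let $c_j$ be regular rays for parameters $\delta_j\to\delta$, whose entry vectors into $G$ converge to that of $c$. Then their exit vectors converge to the opposite of that vector, and their lengths in $G$ converge to twice that of $c$.*

*Proof.* The turning points $x_j$ tend to infinity. Consider the fan of all rays from $x_j$ with initial angle $\chi\le\pi/2$. Its two extreme members are the two halves of $c_j$, both traced away from $x_j$.

Let $\xi$ be the Euclidean normal displacement produced by rotating the initial direction, and put $\eta=\xi_s+N_s\xi$. The Jacobi equation for $e^N\xi$ becomes
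$$\xi_s=\eta-N_s\xi,\qquad \eta_s=-k\xi,\qquad \xi(0)=0,\quad\eta(0)=1.$$
By (7), the ratio $q=g\xi/\eta$ satisfies
$$q_\tau=1-q\cos\chi+O(\kappa)(q+q^2).$$
Hence $0\le q\le3$ throughout, and $q\ge1/2$ for $\tau\ge1$. It follows that $0<\eta\le1$, and that $\eta_s\le-c\eta/R$ for $\tau\ge1$. Since $|R_s|\le1$, at the exit from $G$ we have
$$\eta\le C\left(R_{\rm exit}/R(x_j)\right)^c.\tag{8}$$

At the exit, $|\xi|\le3\eta/g$, $|\xi_s|\le4\eta$ and $\cos\chi\ge1/2$. So the exit point and direction vary along the fan at a rate at most $C\eta$. One member of the fan exits at the entry point of $c_j$, which stays bounded. As $\eta\le1$, all the exit points stay bounded. By (8), the set of exit vectors then has diameter tending to zero, which proves the first assertion.

On either half of $c_j$, the part where $N<-\Lambda'$ has length at most $Ce^{-\Lambda'}$. The remaining parts converge by continuous dependence. This proves the second assertion. ∎

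**The return map.** A minimal ray has finite length, so $N$ is unbounded below on it. We claim that it never turns once it is below the level $-\Lambda-2$.

Put $U=e^N/g$. By (7), steepest descent gives $\rho_\delta\le2U$, and $U$ is $(1+\kappa)$-Lipschitz in the optical metric. A ray climbing from the level $-\Lambda-2$ to the level $-\Lambda$ does so within $\tau\le5$, and multiplies $U$ by more than 5. The length of this climb already exceeds the value of $\rho_\delta$ at its start, so the ray is not minimal. This proves the claim.

In particular, the rays of $\Theta$ are singular. For small $\delta\ge0$, a ray $x\in\Sigma$ near $\Theta$ follows one of them deep into $G$. If it is singular, put $\Phi_\delta(x)=x$. If it is regular, it returns to $\Sigma$ near $x$ by Lemma 5, and we let $\Phi_\delta(x)$ be the return point.

The map $\Phi$ is jointly continuous in $(\delta,x)$ by Lemma 5, and is analytic at regular points. It is an involution by time reversal. It has no regular fixed point, since a geodesic cannot retrace itself.

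**Lemma 6.** *Some $\theta_0\in\Theta$ is a limit of rays $x\in W_0$ with $A_0(\Phi_0x)\ne0$.*

*Proof.* Suppose not. Let $Z\subset W_0$ consist of $\Theta$ together with the rays that exist up to length $2T$ and are then back at the origin. We show that $Z=W_0$. This is a contradiction, because the axial ray is not in $Z$.

*Step 1: $Z$ is closed.* Let $x$ be a limit of rays in $Z\setminus\Theta$. If $x$ exists up to length $2T$, then $x\in Z$. Otherwise it reaches infinity at some length $T_1\in[T,2T]$. Its point at length $t<T_1$ lies within $2T-t$ of the origin and within $T_1-t$ of infinity. So $T\le2T+T_1-2t$. Letting $t\to T_1$ gives $T_1=T$, that is, $x\in\Theta$.

*Step 2: $\Theta$ lies in the interior of $Z$.* Near any $\theta_0\in\Theta$, our supposition makes $\Phi_0$ a continuous involution of $W_0$ that fixes $\theta_0$. It either reverses orientation or is the identity.

In the first case, all other nearby rays are regular and are loops through the origin. By the first variation formula their length is constant on each side of $\theta_0$. By Lemma 5 this constant is $2T$.

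In the second case, all nearby rays are singular. Let $J$ be the Jacobi field of this family, and let a dot denote the derivative with respect to length. By (7), the curvature $K=e^{-2N}k$ is positive and increasing along singular rays in $G$. Hence $J^2+\dot J^2/K$ is nonincreasing (Sonin's argument), and $J$ is uniformly bounded.

The length up to the level $N=-\Lambda'$ has a $\theta$-derivative of modulus $|J\tan\chi|$. This tends uniformly to zero as $\Lambda'\to\infty$, because $\kappa$ in (7) can be taken arbitrarily small on deeper levels. So all these rays have length $T$, and they belong to $\Theta$.

*Step 3: the interior of $Z$ is closed.* Let $x$ be a limit of interior points. By Step 1, $x\in Z$. If $x\in\Theta$, Step 2 applies. Otherwise all rays near $x$ exist up to length $2T$, and their end point is an analytic function of the ray. It equals the origin on an open set accumulating at $x$, and hence on a neighborhood of $x$.

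The interior of $Z$ is thus nonempty, open and closed, so $Z=W_0$. ∎

*Proof of the Proposition in this case.* Take $\theta_0$ from Lemma 6. Choose an arc $I$ around its connected component in $\Theta$, with end points outside $\Theta$, and small enough that $\Phi$ is defined near the part of $W_0$ over $I$. This arc contains a ray $x$ with $A_0(\Phi_0x)\ne0$.

Suppose that $A_0(\Phi_0x)<0$. For small $\delta>0$, the point $x_1\in W_+$ with the same angle has $A_-(\Phi_\delta x_1)<0$. By Lemma 3, $W_+$ contains a minimal ray over $I$, and this ray is singular. At every singular point of $W_+$,
$$A_-\circ\Phi_\delta=w_+-w_->0.$$
Move along $W_+$ over $I$, from $x_1$ to the first singular point. By continuity, $A_-\circ\Phi_\delta$ changes sign on the regular arc before that point. If instead $A_0(\Phi_0x)>0$, exchange $W_+$ and $W_-$. ∎

## V. Angular Momentum and Material Particles

We return to the unscaled coordinates and fix a small $\epsilon\ne0$.

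*Proof of part (a).* Identify $r$ with $-r$. The two orbits $\Gamma_\pm$ become a single hyperbolic periodic orbit $\Gamma$. Its return map, on a section off the axis, is analytic and area-preserving, with positive multipliers.

An analytic function that changes sign has a zero of finite odd order. So the Proposition gives a crossing of odd order between the stable and unstable manifolds of $\Gamma$. By Lemma 1, there is a transverse homoclinic orbit at $b=\mu=0$.

The term $b^2/r^2$ in (2) is singular, so persistence needs an argument at the axis. Our orbits cross the axis transversally, because the axis is itself a ray. Near a half-axis on which $\gamma=\gamma_*$, write
$$\frac{b^2e^{2\gamma}}{r^2}=\frac{b_*^2}{r^2}+b^2F(r^2,z),\qquad b_*=be^{\gamma_*},$$
where $F$ is analytic. Then (2) is the reduction, at angular momentum $b_*$, of the zero level of the smooth three-dimensional Hamiltonian
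$$|\mathbf p|^2+b^2F+\mu^2e^{2\gamma-2\psi}-e^{2N}.$$
The passage near the axis, between two sections lying off it, therefore depends smoothly on $(b,\mu)$. At $b=0$ it is the passage with reflection.

Only finitely many passages are needed to follow $\Gamma$ for one period and the homoclinic orbit for one excursion. So both orbits persist for small $b$ and $\mu$, and fact 1 gives the horseshoe. ∎

*Proof of part (b).* We first check that captured orbits fall in. With $u=\cosh\varrho$ and $v=\cos\vartheta$, equation (2) becomes $p_\varrho^2+p_\vartheta^2=\Omega$, where
$$\Omega=e^{2\tilde\gamma}\left[e^{-4\epsilon h}\frac{(u+1)^3}{u-1}-\frac{b^2}{\sin^2\vartheta}-\mu^2e^{-2\epsilon h}(u+1)^2\right].$$
Here $\tilde\gamma$ is the difference between $\gamma$ and its Schwarzschild value, a polynomial in $u,v$ with coefficients $O(\epsilon)$. For $u\le3/2$, the logarithmic derivative of $(u+1)^3/(u-1)$ is at most $-4/5$. Hence $\partial_u\Omega<0$ there wherever $\Omega\ge0$, provided $\epsilon$ and $\mu$ are small. An orbit entering this region accelerates towards the horizon and never comes back.

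Take $R_{\max}$ larger than the extent of the horseshoe and its local stable set. At $b=\mu=0$, the inner unstable branch of $\Gamma$ is captured, as in Schwarzschild. The outer branch contains a ray going to infinity, by Lemma 3 and the fact that $\Theta\ne W_0$. Capture and escape are open conditions, so for small $b$ and $\mu$ the unstable manifold still contains orbits of both kinds.

Let $x$ be a point on the stable manifold of $\Gamma$ whose future orbit stays in $R<R_{\max}$. By the inclination lemma [6], the forward images of a small transversal through $x$ approach both unstable branches. So $x$ is a limit of captured points and of escaping points.

The basin boundary is closed, so by fact 1 it contains the local stable set of the horseshoe. By fact 2 this set has dimension $1+d_u$ in a section, and hence $2+d_u$ in the shell. The lower bound for $d_u$ in fact 2 is uniform for small $b$ and $\mu$, and does not involve $R_{\max}$. This gives $\sigma$. ∎

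## VI. Conclusions

Every sufficiently weak nonzero halo of finite order makes the motion of light chaotic, whatever its order and the signs of its moments. The basin boundary is fractal. Its box-counting dimension, the quantity estimated in [1,3], is at least its Hausdorff dimension.

For negative quadrupoles and for octopoles, the theorem proves the kind of chaos seen in [1], and shows that it occurs at arbitrarily small halo strength. For the dipole and the positive quadrupole it shows that light is chaotic, contrary to the general conclusion drawn there. Having only two escapes therefore does not imply regularity. Since small $\mu$ means high energy, the dipole field is also chaotic for material particles of arbitrarily high energy.

The theorem concerns small impact parameters and gives no numerical values for $\epsilon_0$, $b_0$ or $\sigma$. It therefore does not contradict any particular computed basin picture. The homoclinic rays travel to distances of order $|\epsilon|^{-1/n}$ or more, where the halo potential is strong. The result is thus a statement about the exact metric (1), taken at all distances as in [1], and need not hold for a model in which matter replaces that metric closer to the hole.
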